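\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathsf G}
\renewcommand{\O}{\mathsf O}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[Alexandrov's theorem fails in codimension two]{Alexandrov's theorem fails for parallel mean curvature in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

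\begin{abstract}
A closed embedded submanifold of Euclidean space with parallel mean curvature vector lies in a round sphere if it is a hypersurface or a surface. We prove that this rigidity fails in codimension two, in every dimension $n\geq4$. The examples are diffeomorphic to $S^3\times S^{n-3}$, and also exist in hyperbolic spaces and open hemispheres. They bifurcate from products of an immersed constant mean curvature sphere with a small round sphere, in a direction that removes all self-intersections.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a connected submanifold of $\R^N$, and let $H$ be its mean curvature vector, that is, the trace of its second fundamental form. One says that $M$ has \emph{parallel mean curvature} (PMC) if $H$ is parallel in the normal bundle. For hypersurfaces, this means that $M$ has constant mean curvature (CMC). In any codimension, it is equivalent to harmonicity of the Gauss map, by a theorem of Ruh and Vilms~\cite{rv}.

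The basic global result about these objects is the theorem of Alexandrov~\cite{alexandrov}: a closed embedded CMC hypersurface of Euclidean space, hyperbolic space, or an open hemisphere is a round sphere. Embeddedness is essential, as shown by the immersed spheres of Hsiang, Teng and Yu~\cite{hsiang,hty} and the immersed tori of Wente~\cite{wente}.

In higher codimension, there are many closed embedded PMC submanifolds. They include minimal submanifolds of round spheres, CMC hypersurfaces of round spheres, compact isoparametric submanifolds~\cite{terng}, and products of these. However, each of them is \emph{spherical}, meaning that it is contained in a round sphere of $\R^N$. To the best of our knowledge, so is every closed embedded example found so far. This leads to the following form of Alexandrov's problem:
\begin{quote}
\emph{Is every closed embedded PMC submanifold of $\R^N$ spherical?}
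\end{quote}
In codimension one, an affirmative answer is precisely Alexandrov's theorem. The answer is also affirmative for surfaces of any codimension. Indeed, Chen~\cite{chen73} and Yau~\cite{yau} proved that a nonminimal PMC surface is either minimal in a sphere, or has CMC in a $3$-sphere or in an affine $3$-space (see also Hoffman~\cite{hoffman}), and Alexandrov's theorem applies in the last case. For $n\geq3$, there are rigidity results under curvature assumptions, see e.g.\ \cite{erbacher,smyth,xugu}, but the classification of PMC submanifolds is an open problem, recorded in the survey~\cite{chensurvey}. The above question, which we have not seen singled out in print, asks whether the main global consequence of the classification of surfaces persists in higher dimensions.

We show that it does not, already in codimension two.

\begin{mainthm}
For every $n\geq4$, there are real-analytic embeddings of $S^3\times S^{n-3}$ in $\R^{n+2}$ with parallel mean curvature vector, whose images are not contained in any round sphere or hyperplane. Infinitely many of them are pairwise not similar. Likewise, the hyperbolic space and the open hemisphere of dimension $n+2$ contain infinitely many noncongruent embedded PMC copies of $S^3\times S^{n-3}$ that lie in no totally umbilical hypersurface.
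\end{mainthm}

These submanifolds are simply-connected if $n\geq5$. They are not extrinsic products (Remark~\ref{rem:product}), and their normal bundle is flat, since it has rank two and a nonzero parallel section. The status of the question is now as follows.

\begin{center}
\begin{tabular}{|ccl|}
\hline
Dimension \rule{0pt}{2.5ex} & Codimension & Always spherical?\\
\hline\hline
any \rule{0pt}{2.5ex} & $1$ & yes \cite{alexandrov}\\
$2$ & any & yes \cite{alexandrov,chen73,yau}\\
$\geq4$ & $\geq2$ & no\\
\hline
\end{tabular}
\end{center}

\noindent
We do not settle the remaining case $n=3$, for the reason explained in Subsection~\ref{subsec:three}.

The starting point of the proof is an immersed CMC $3$-sphere $\Sigma$ in $\R^4$ with $\O(2)\times\O(2)$ symmetry, from~\cite{hty}. The products $\Sigma\times S^m(r)$ form a family of PMC submanifolds that are not spherical, but have self-intersections. As $r\to0$, this family bifurcates infinitely many times. On the new solutions, the radius of the second factor is a nonconstant function on $\Sigma$. This is the counterpart of a known phenomenon for CMC hypersurfaces, where collapsing sphere fibers produce Delaunay-type branches that keep the symmetry of the fibers, see Al\'ias and Piccione~\cite{ap} and Bettiol and Piccione~\cite{bp}. What codimension two adds is that the radius serves as an extra coordinate. If it takes different values on any two sheets of $\Sigma$ that meet, then the new submanifold is embedded.

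There are two difficulties. First, we do not know whether $\Sigma$ is nondegenerate, and we have no variational structure to work with. Instead, we prove that $\Sigma$ can be chosen so that a shooting function changes sign at $\Sigma$, which is enough for a degree argument. Second, a single eigenfunction must separate all double points of the profile curve of $\Sigma$, whose number and positions are unknown. Here we use simultaneous Diophantine approximation, as is done in knot theory to control crossings by a rapidly oscillating height, see e.g.~\cite{kp}. In our setting, no rational independence is available. It is not needed, thanks to the phase shift $\pi/4$ of Bessel functions: on any finite set, suitable high eigenfunctions approximate a \emph{strictly monotone} function, up to a factor that is the same on both sheets.

Section~\ref{sec:reduction} reduces the problem to a system of ordinary differential equations, and describes its solutions near singular orbits. The immersed sphere $\Sigma$ is selected in Section~\ref{sec:spheres}, and the eigenfunction in Section~\ref{sec:spectrum}. The bifurcation result (Theorem~\ref{thm:main}) and the Theorem above are proved in Section~\ref{sec:main}. Section~\ref{sec:other} contains examples of higher codimension and comments on dimension three.

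\section{Invariant submanifolds with parallel mean curvature}\label{sec:reduction}

In this section, we derive the equations for the profile curve of an invariant PMC submanifold, in the spirit of Hsiang and Lawson~\cite{hl}. Throughout the paper, $m\geq1$ is fixed and $n=m+3$.

\subsection{Ambient spaces}
We treat all space forms at once, with the curvature $K\in\R$ as a parameter. Let
\begin{equation*}
Q_K=\big\{X\in\R^{n+2}:K|X|^2<1\big\},\qquad g_K=|\dd X|^2+\frac{K\langle X,\dd X\rangle^2}{1-K|X|^2}.
\end{equation*}
This is a hyperbolic space if $K<0$, Euclidean space if $K=0$, and an open hemisphere if $K>0$. The linear coordinates satisfy
\begin{equation}\label{eq:linear}
\Hess X_i=-KX_i\,g_K,\qquad g_K(\nabla X_i,\nabla X_j)=\delta_{ij}-KX_iX_j.
\end{equation}

The group $\G=\O(2)\times\O(2)\times\O(m+1)$ acts on $\R^{n+2}=\R^2\oplus\R^2\oplus\R^{m+1}$ preserving $g_K$. Let $x,y,z$ be the Euclidean norms of the three components of $X$. The orbit space is identified with the octant $x,y,z\geq0$ in a totally geodesic $3$-dimensional subspace of $Q_K$. Over the open octant, $g_K$ is a multiply warped product with fibers $S^1,S^1,S^m$ and warping functions $x,y,z$. The volume of the orbits is proportional to
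\begin{equation*}
V=xyz^m.
\end{equation*}
We call $\{x=0,\ y,z>0\}$ and $\{y=0,\ x,z>0\}$ the \emph{walls}. The components of a vector $Y$ tangent to the octant are denoted $Y^x,Y^y,Y^z$.

\subsection{Reduced equations}
Let $\gamma(s)$ be a unit speed curve in the open octant, and $T=\gamma'$. The mean curvature vector of the $n$-dimensional submanifold $M=\G\cdot\gamma$ is tangent to the octant, and equals $\nabla_TT-(\nabla\log V)^\perp$, where $\perp$ is the projection orthogonal to $T$. If $Y$ is tangent to one of the fibers, with warping function $\rho$, then $\nabla_YH=\rho^{-1}\dd\rho(H)\,Y$ is tangent to $M$. Thus, only the derivative of $H$ along $\gamma$ matters, and $M$ has PMC if and only if
\begin{equation}\label{eq:pmc}
\nabla_TT=H+(\nabla\log V)^\perp,\qquad \nabla_TH=-q\,T,
\end{equation}
where $q=g_K(H,\nabla_TT)=|H|^2+\dd\log V(H)$. We regard \eqref{eq:pmc} as an analytic first order system on the space of \emph{states} $(\gamma,T,H)$, with $|T|=1$ and $H\perp T$. It is invariant under reversing the orientation of $\gamma$, and $|H|$ is constant along its solutions.

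For a function $w$ along $\gamma$, we write $Dw=V^{-1}(Vw)'$.

\begin{lemma}\label{lemma:height}
Along any solution of \eqref{eq:pmc},
\begin{equation}\label{eq:height}
Dz'=\frac mz-nKz+H^z,\qquad (H^z)'=-q\,z'.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:linear}, we have $\dd z(\nabla\log V)=m/z-(m+2)Kz$. Hence
\begin{equation*}
z''=\dd z(\nabla_TT)-Kz=H^z+\frac mz-(m+3)Kz-(\log V)'z'.
\end{equation*}
Since $H\perp T$, we also have $(H^z)'=\Hess z(T,H)+\dd z(\nabla_TH)=-qz'$.
\end{proof}

\subsection{Solutions that meet a wall}
The following statements are made for the wall $x=0$, and hold for the other wall after exchanging $x$ and $y$. If $\gamma$ is a graph over the $x$-axis, we denote its slope by
\begin{equation*}
p=(p^y,p^z)=\Big(\frac{\dd y}{\dd x},\frac{\dd z}{\dd x}\Big).
\end{equation*}

\begin{definition}
A solution of \eqref{eq:pmc} with an endpoint on the wall $x=0$ is \emph{regular} there if, near this endpoint, $y$, $z$, $H^y$ and $H^z$ are even analytic functions of $x$.
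\end{definition}

In this case, $y$ and $z$ are analytic functions of the first component of $X$ near the origin of $\R^2$. So $\G\cdot\gamma$ is an analytic submanifold also along the singular orbit, and it has PMC there by continuity.

\begin{lemma}\label{lemma:regular}
Given a point of the wall and a vector $H_0$ tangent to the wall at this point, there is a unique regular solution with this endpoint and with $H=H_0$ there. It depends analytically on the point, on $H_0$ and on $K$.
\end{lemma}

\begin{proof}
Use $x$ as independent variable, and $u=(y,z,H^y,H^z)$ and $p$ as unknowns. The condition $H\perp T$ determines $H^x$ as an analytic function of these, with $H^x=O(|x|+|p|)$. The only singular term in $\nabla\log V$ is $x^{-1}\partial_x$. Thus, up to terms that are analytic at $x=0$,
\begin{equation*}
\frac{\dd p}{\dd x}=-\Big|\frac{\dd\gamma}{\dd x}\Big|^2\,\frac px,\qquad \frac{\dd (H^y,H^z)}{\dd x}=-\frac{H^x}{x}\,p.
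\end{equation*}
Therefore \eqref{eq:pmc} is a Briot--Bouquet system
\begin{equation*}
x\frac{\dd u}{\dd x}=R_1(x,u,p,K),\qquad x\frac{\dd p}{\dd x}+p=R_2(x,u,p,K),
\end{equation*}
with $R_1,R_2$ analytic and $O(|x|+|p|^2)$. We look for $u-u(0)$ and $p$ in the space of power series $\sum_{j\geq1}a_jx^j$ with norm $\sum|a_j|\rho^j$. The operators on the left-hand sides have inverses of norm at most $1$. For small $\rho$, the contraction principle on a ball of radius $O(\rho)$ gives a solution, which is analytic in the parameters. It is unique because its coefficients are determined recursively. The system is invariant under $(x,p)\mapsto(-x,-p)$, so $u$ is even.
\end{proof}

We call a solution \emph{horizontal} if $z$ is constant.

\begin{lemma}\label{lemma:horizontal}
A regular solution is horizontal if and only if
\begin{equation}\label{eq:horizontal}
H^z=-\frac mz+nKz
\end{equation}
holds at its endpoint. In this case, \eqref{eq:horizontal} holds along the entire solution.
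\end{lemma}

\begin{proof}
Horizontal solutions satisfy \eqref{eq:horizontal} everywhere, by \eqref{eq:height}. Conversely, place the endpoint at $s=0$. By \eqref{eq:height}, the odd analytic function $w=z'$ solves
\begin{equation}\label{eq:w}
(Dw)'+\Big(q+nK+\frac m{z^2}\Big)w=0.
\end{equation}
Here $q$ is analytic and $V$ has a simple zero at $s=0$. If \eqref{eq:horizontal} holds at $s=0$, then $2w'(0)=Dw(0)=0$. A leading term $s^j$ of $w$ with $j\geq2$ would produce a term $(j^2-1)s^{j-2}$ in \eqref{eq:w} that nothing cancels. Hence $w\equiv0$.
\end{proof}

Regularity can now be expressed as an equation at a positive distance from the wall. Set $\xi=(y,z,|H|,H^z)$.

\begin{lemma}\label{lemma:graph}
Let $\gamma_0$ be a horizontal solution for $K=0$ that is regular at the wall $x=0$, with $H^y\neq0$ at its endpoint. If $\varepsilon>0$ is sufficiently small, then $(\xi,p)$ are coordinates on the set of states with $x=\varepsilon$ near that of $\gamma_0$, for $K$ near $0$. The regular solutions near $\gamma_0$ cross this set precisely along the graph
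\begin{equation*}
p=\Phi(\xi,K)
\end{equation*}
of an analytic map $\Phi=(\Phi^y,\Phi^z)$. Moreover, $\Phi^z=0$ whenever \eqref{eq:horizontal} holds.
\end{lemma}

\begin{proof}
Since $H^y\neq0$, we may replace the coordinate $H^y$ by $|H|$ when $x$, $p$ and $K$ are small. By Lemma~\ref{lemma:regular}, nearby regular solutions are then parametrized by $(\xi|_{x=0},K)$. For small $\varepsilon$, the map $(\xi|_{x=0},K)\mapsto(\xi|_{x=\varepsilon},K)$ is $C^1$-close to the identity, hence a local diffeomorphism. This defines $\Phi$. By Lemma~\ref{lemma:horizontal}, this map sends the hypersurface \eqref{eq:horizontal} into itself, and thus restricts to a local diffeomorphism of it. So the points of this hypersurface come from horizontal solutions, which have $p^z=0$.
\end{proof}

\section{Immersed spheres of constant mean curvature}\label{sec:spheres}

Let $K=0$, and write a horizontal solution as $\gamma=(c,r)$, where $c=(x,y)$ is a plane curve with tangent vector $(\cos\sigma,\sin\sigma)$. By \eqref{eq:pmc}, the vector $(H^x,H^y)$ is a constant multiple of $\nu=(-\sin\sigma,\cos\sigma)$. We take this constant to be $1$, so that $H=(\nu,-m/r)$ and $q=\sigma'$. Then \eqref{eq:pmc} becomes
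\begin{equation}\label{eq:plane}
x'=\cos\sigma,\qquad y'=\sin\sigma,\qquad \sigma'=1-\frac{\sin\sigma}{x}+\frac{\cos\sigma}{y},
\end{equation}
which is the equation for $\O(2)\times\O(2)$-invariant CMC hypersurfaces of $\R^4$. For $b>0$, let $c_b$ be the regular solution that starts at $(b,0)$ with $\sigma=\pi/2$.

Hsiang, Teng and Yu~\cite{hsiang,hty} proved that $c_b$ ends on the $y$-axis for infinitely many $b$. We need some of these solutions to persist under perturbations of the equation. For this reason, we go through the shooting argument in a form that gives a sign change.

\subsection{Monotone quantities}
As in \cite{hsiang,hty}, consider
\begin{equation*}
I=y\cos\sigma+\tfrac12y^2,\qquad J=x\sin\sigma-\tfrac12x^2.
\end{equation*}
Direct computation with \eqref{eq:plane} gives
\begin{equation}\label{eq:IJ}
I'=\frac yx\sin^2\sigma,\qquad J'=\frac xy\cos^2\sigma,
\end{equation}
as well as
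\begin{align}
(x\cos\sigma)'&=1-x\sin\sigma-\frac xy\sin\sigma\cos\sigma,\label{eq:xcos}\\
(y\sin\sigma)'&=1+y\cos\sigma-\frac yx\sin\sigma\cos\sigma.\label{eq:ysin}
\end{align}
We regard $\sigma$ as a real number, not modulo $2\pi$, and work in the open set
\begin{equation*}
\U=\big\{(x,y,\sigma):x>0,\ y>0,\ I>0,\ J<0\big\}.
\end{equation*}
If $b>2$, then $c_b$ lies in $\U$ for small $s>0$. Since $y+y^2/2\geq I$ and $x^2/2-x\leq-J$, the solution starting at $P\in\U$ satisfies bounds $y\geq y_0>0$ and $x\leq x_0$ in forward time. These bounds are locally uniform in $P$.

\begin{lemma}\label{lemma:gain}
Given $\delta,x_0,y_0>0$, there is $\eta>0$ with the following property. If a solution lies in $\U\cap\{x\leq x_0,\ y\geq y_0\}$ for $s\in[0,\delta]$, then $\int_0^\delta x\cos^2\sigma\,\dd s\geq\eta$.
\end{lemma}

\begin{proof}
Suppose the integral tends to $0$ along a sequence of such solutions. Then $x\cos\sigma\to0$ in $L^2$, and hence uniformly, since its derivative \eqref{eq:xcos} is bounded. Recall that $(x^2)'=2x\cos\sigma$ and $0\leq J'\leq y_0^{-1}x\cos^2\sigma$. Along a subsequence, $x$ and $J$ therefore converge uniformly to constants $x_\infty$ and $J_\infty\leq0$. So $x\sin\sigma=J+x^2/2$ converges uniformly to a constant $\ell$, and $|\ell|=x_\infty$. Integrating \eqref{eq:xcos} gives $\ell=1$. But then $J_\infty=\frac12$, a contradiction.
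\end{proof}

For $P\in\U$, let $[0,\tau(P))$ be the maximal interval on which the solution starting at $P$ exists and remains in $\U$.

\begin{lemma}\label{lemma:exit}
The exit time $\tau$ is finite, and $J\to0$ as $s\to\tau$. Both $\tau$ and the exit point $(x(\tau),y(\tau))$ are continuous functions of $P\in\U$.
\end{lemma}

\begin{proof}
If $\tau=\infty$, then Lemma~\ref{lemma:gain} and \eqref{eq:IJ} show that $J$ increases by at least $\eta/(y(0)+j+1)$ on each interval $[j,j+1]$. This contradicts $J<0$. So $\tau$ is finite, and the exit point exists because the curve has unit speed. If $x(\tau)=0$, then clearly $J\to0$. If $x(\tau)>0$, then the solution extends past $\tau$, and it can only leave $\U$ through $J=0$.

The function $\tau$ is lower semicontinuous, since $\U$ is open. Suppose $P_j\to P$ and $\tau(P_j)>\tau(P)+\delta$ for some $\delta>0$. By monotonicity of $J$ and continuous dependence on $[0,\tau(P))$, the values of $J$ along these solutions tend to $0$ uniformly on $[\tau(P),\tau(P)+\delta]$. As $y$ is bounded on this interval, this contradicts Lemma~\ref{lemma:gain}. Thus $\tau$ is continuous, and so is the exit point, again because of unit speed.
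\end{proof}

\subsection{Closing solutions}
We say that $P\in\U$, or the solution through it, is \emph{closing} if $x(\tau)=0$. If $P$ is not closing, then $J(\tau)=0$ gives $\sin\sigma(\tau)=x(\tau)/2>0$. So there is an integer $k(P)$ such that
\begin{equation*}
2\pi k(P)<\sigma(\tau)<2\pi k(P)+\pi.
\end{equation*}
By Lemma~\ref{lemma:exit}, the points that are not closing form an open set, on which $k$ is locally constant.

\begin{lemma}\label{lemma:closing}
A closing solution is regular at $x=0$, and $\sigma(\tau)\in\pi+2\pi\Z$.
\end{lemma}

\begin{proof}
As $s\to\tau$, we have $x\cos\sigma\to0$ and $(x\cos\sigma)'\to1$, by \eqref{eq:xcos}. Thus $x\cos\sigma=-(1+o(1))(\tau-s)$. Since $x\leq\tau-s$, it follows that $\cos\sigma\to-1$, and the curve is a graph over the $x$-axis near its endpoint. By \eqref{eq:IJ}, the functions $y(x)$ and $f(x)=\sin\sigma$ satisfy
\begin{equation*}
f(x)=\frac x2-\frac1x\int_0^x\frac{a\sqrt{1-f(a)^2}}{y(a)}\,\dd a,\qquad y(x)=y(0)-\int_0^x\frac{f(a)}{\sqrt{1-f(a)^2}}\,\dd a.
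\end{equation*}
The regular solution with the same endpoint and $H^y=-1$ there satisfies the same equations. On a short interval $[0,\varepsilon]$, the uniform distance between the two solutions is at most $C\varepsilon$ times itself, so they coincide.
\end{proof}

For $b>2$, let $\sigma_b$ be the value of $\sigma$ when $c_b$ exits $\U$.

\begin{lemma}\label{lemma:winding}
We have $\sigma_b\to+\infty$ as $b\to+\infty$.
\end{lemma}

\begin{proof}
In $\U$, the angle $\sigma$ crosses multiples of $\pi$ only upwards. Indeed, $\sigma'=1+1/y$ if $\cos\sigma=1$. If $\cos\sigma=-1$, then $I>0$ gives $y>2$, so $\sigma'=1-1/y>0$.

Fix a positive integer $j$, and let $S=j\pi+\pi/2$. If $b>S+2$, then $x>2$ up to time $S$, so $c_b$ lies in $\U$ on $(0,S]$. On this interval, $y\leq S$ and $0\leq I\leq S^2/(b-S)$. By \eqref{eq:ysin}, the function $Y=y^2/2$ satisfies
\begin{equation*}
Y''+Y=1+I-\frac yx\sin\sigma\cos\sigma,\qquad Y(0)=Y'(0)=0.
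\end{equation*}
Hence $Y'=y\sin\sigma$ converges to $\sin s$ uniformly on $[0,S]$, as $b\to+\infty$. For large $b$, the function $\sin\sigma$ thus changes sign at least $j$ times, and $\sigma_b\geq j\pi$.
\end{proof}

\subsection{A sign change}
Suppose $c_{b_*}$ is closing, and let $\varepsilon>0$ be small. The regular solutions of \eqref{eq:plane} that end near the endpoint of $c_{b_*}$ are parametrized by their height at $x=0$, and hence also by their height $y$ at $x=\varepsilon$. Let $\varphi(y)$ be their slope at $x=\varepsilon$. For $b$ near $b_*$, define the analytic function
\begin{equation}\label{eq:shooting}
h(b)=\frac{\dd y}{\dd x}-\varphi(y),
\end{equation}
where the right-hand side is evaluated at the crossing of $c_b$ with $x=\varepsilon$ that continues the last such crossing of $c_{b_*}$.

\begin{proposition}\label{prop:sign}
There are arbitrarily large $b_*$ such that $c_{b_*}$ is closing and, for all sufficiently small $\varepsilon$, the function $h$ changes sign at its isolated zero $b_*$.
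\end{proposition}

\begin{proof}
Let $Z$ be the set of $b>2$ such that $c_b$ is closing, which is closed in $(2,\infty)$. Take $b_*\in Z$, and let $P_*\in\U$ be the last point of this solution with $x=\varepsilon$. Use $y$ and $p^y=\tan\sigma$ as coordinates on $\U\cap\{x=\varepsilon\}$ near $P_*$.

We claim that the closing points near $P_*$ are precisely those with $p^y=\varphi(y)$. Such points are closing, because $J$ increases to $0$ along a regular solution that approaches the wall. Conversely, let $P$ be a closing point near $P_*$. By Lemma~\ref{lemma:exit}, its exit time and exit point are close to those of $P_*$. By Lemma~\ref{lemma:closing}, it therefore lies on the final arc of one of the regular solutions that define $\varphi$. This proves the claim.

It follows that, near $b_*$, the set $Z$ is the zero set of the analytic function $h$, and that $\sigma_b$ is locally constant on $Z$. In particular, the nonisolated points of $Z$ form an open and closed subset of $(2,\infty)$. If there were any, then $Z=(2,\infty)$ and $\sigma_b$ would be constant, contradicting Lemma~\ref{lemma:winding}. So $Z$ is discrete.

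The integer $k(c_b)$ is locally constant outside $Z$, and tends to $+\infty$ with $b$. Hence there are arbitrarily large $b_*\in Z$ such that $k(c_b)$ takes different values on the two sides of $b_*$. By the claim, $k$ is constant on each side of the graph $p^y=\varphi(y)$ in a small neighborhood of $P_*$. So $h$ must change sign at $b_*$.
\end{proof}

From now on, we fix $b_*>3$ as in Proposition~\ref{prop:sign}, and write $c\colon[0,L]\to\R^2$ for the curve $c_{b_*}$ up to its endpoint on the $y$-axis. Note that
\begin{equation}\label{eq:nonround}
|c|\ \text{ is not constant},
\end{equation}
since a circle centered at the origin solves \eqref{eq:plane} only if its radius is $3$.

\begin{lemma}\label{lemma:double}
There are only finitely many pairs $s_1<s_2$ such that $c(s_1)=c(s_2)$, and all of them lie in $(0,L)$.
\end{lemma}

\begin{proof}
The curve $c$ is an analytic immersion, and it meets each axis only at one endpoint. So these pairs form a compact subset of $\{0<s_1<s_2<L\}$. Suppose they accumulate at $(s_1,s_2)$. Then the two analytic arcs of $c$ through $c(s_1)$ coincide near this point. They generate the same hypersurface of $\R^4$, so their mean curvature vectors $\nu(s_1)$ and $\nu(s_2)$ agree. Hence $I+J$ takes the same value at $s_1$ and $s_2$. This is impossible, since $(I+J)'>0$ by \eqref{eq:IJ}.
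\end{proof}

\section{Eigenfunctions and double points}\label{sec:spectrum}

Linearizing \eqref{eq:w} along the horizontal solution $(c,r)$ gives
\begin{equation}\label{eq:eigen}
(Dw)'+(q+\mu)w=0,\qquad \mu=\frac m{r^2}.
\end{equation}
In this section, we find values of $\mu$ for which \eqref{eq:eigen} has a solution that is regular at both ends, and whose primitive separates the double points of $c$.

\subsection{Asymptotics}
Since constant factors do not affect $D$, we take $V=xy$ along $c$. This function is odd about each endpoint of $[0,L]$, where it has a simple zero, and $q=\sigma'$ is analytic on $[0,L]$. So the endpoints are regular singular points of \eqref{eq:eigen}, with exponents $\pm1$. Let $w^-_\mu$ and $w^+_\mu$ be the solutions that are analytic at $0$ and at $L$, respectively, normalized by
\begin{equation*}
w^-_\mu(0)=0,\quad Dw^-_\mu(0)=1,\qquad w^+_\mu(L)=0,\quad Dw^+_\mu(L)=1.
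\end{equation*}
Their Wronskian
\begin{equation*}
\W(\mu)=V\big(w^-_\mu\,Dw^+_\mu-w^+_\mu\,Dw^-_\mu\big)
\end{equation*}
is independent of $s$ and analytic in $\mu$.

\begin{lemma}\label{lemma:bessel}
Let $\mu=\kappa^2$. There is a positive multiple $v$ of $V^{1/2}w^-_\mu$ such that
\begin{equation}\label{eq:bessel}
v(s)=\sin\big(\kappa s-\tfrac\pi4\big)+o(1),\qquad \kappa^{-1}v'(s)=\cos\big(\kappa s-\tfrac\pi4\big)+o(1)
\end{equation}
as $\kappa\to+\infty$, uniformly on compact subsets of $(0,L)$. The same holds for a negative multiple of $V^{1/2}w^+_\mu$, as a function of $L-s$.
\end{lemma}

\begin{proof}
The substitution $v=V^{1/2}w$ turns \eqref{eq:eigen} into $-v''+Uv=\kappa^2v$, where
\begin{equation*}
U=\frac14\Big(\frac{V'}V\Big)^2-\frac12\Big(\frac{V'}V\Big)'-q=\frac3{4s^2}+R(s),
\end{equation*}
and $R$ is bounded on $(0,L-\delta]$ for each $\delta>0$. Thus $f(\theta)=v(\theta/\kappa)$ solves
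\begin{equation*}
f''+f=\Big(\frac3{4\theta^2}+\kappa^{-2}R(\theta/\kappa)\Big)f.
\end{equation*}
Normalize $v$ so that $u=\theta^{-3/2}f$ has $u(0)=\sqrt{\pi/8}$. Since $u'(0)=0$ and $(\theta^3u')'=-(1-\kappa^{-2}R)\,\theta^3u$, the functions $u$ converge in $C^1$ on bounded intervals as $\kappa\to+\infty$. The corresponding limit of $f$ is $\sqrt{\pi\theta/2}\,\mathrm J_1(\theta)$, where $\mathrm J_1$ is the Bessel function. This limit and its derivative differ from $\sin(\theta-\pi/4)$ and $\cos(\theta-\pi/4)$ by $O(1/\theta)$.

For $A>1$, the coefficient of $f$ on the right-hand side has $L^1$-norm $O(A^{-1}+\kappa^{-1})$ on $[A,\kappa(L-\delta)]$. By Gronwall's inequality, $(f,f')$ stays within $O(A^{-1}+\kappa^{-1})$ of the solution of $f''+f=0$ with the same data at $\theta=A$. Letting $\kappa\to+\infty$ and then $A\to+\infty$ proves \eqref{eq:bessel}. The argument at $s=L$ is the same, and the sign is due to $w^+_\mu<0$ just before $L$.
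\end{proof}

\subsection{Separation of double points}
Define $\zeta_\mu(s)=\int_0^sw^-_\mu$.

\begin{proposition}\label{prop:separate}
There are arbitrarily large $\mu_*$ such that:
\begin{itemize}
\item[(i)] $\W$ changes sign at its isolated zero $\mu_*$;
\item[(ii)] $\zeta_{\mu_*}(s_1)\neq\zeta_{\mu_*}(s_2)$ whenever $s_1<s_2$ and $c(s_1)=c(s_2)$.
\end{itemize}
\end{proposition}

\begin{proof}
Evaluate the Wronskian at $s=L/2$. By Lemma~\ref{lemma:bessel}, up to a nonzero factor of fixed sign, $\W(\kappa^2)$ equals $\cos(\kappa L)+o(1)$. As $\W$ is analytic, for each large integer $l$ there is
\begin{equation}\label{eq:kappa}
\kappa_l=\Big(l-\frac12\Big)\frac\pi L+o(1)
\end{equation}
such that $\mu_l=\kappa_l^2$ satisfies (i).

Let $w=V^{-1/2}v$ be the positive multiple of $w^-_{\mu_l}$ given by Lemma~\ref{lemma:bessel}. On compact subsets of $(0,L)$, it is bounded independently of $l$, and
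\begin{equation*}
\kappa_l^{-1}Dw=V^{-1/2}\cos\big(\kappa_ls-\tfrac\pi4\big)+o(1).
\end{equation*}
If $c(s_1)=c(s_2)$, then $V(s_1)=V(s_2)$. So integrating \eqref{eq:eigen} gives
\begin{equation}\label{eq:jump}
\kappa_l\,V(s_1)^{1/2}\int_{s_1}^{s_2}w\,\dd s=\cos\big(\kappa_ls_1-\tfrac\pi4\big)-\cos\big(\kappa_ls_2-\tfrac\pi4\big)+o(1).
\end{equation}

By Lemma~\ref{lemma:double}, the parameters of the double points of $c$ form a finite set $B\subset(0,L)$. By Dirichlet's theorem on simultaneous approximation, there is a sequence of integers $l\to+\infty$ along which the distance from $ls/(2L)$ to $\Z$ tends to $0$, for all $s\in B$. Along this sequence, \eqref{eq:kappa} gives
\begin{equation*}
\cos\big(\kappa_ls-\tfrac\pi4\big)\longrightarrow\cos\Big(\frac{\pi s}{2L}+\frac\pi4\Big),\qquad s\in B.
\end{equation*}
The function on the right is strictly decreasing on $[0,L]$, because its argument runs from $\pi/4$ to $3\pi/4$. Hence \eqref{eq:jump} has a positive limit for each of the finitely many pairs $s_1<s_2$, and (ii) holds for all large $l$ in the sequence.
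\end{proof}

\section{Main bifurcation result}\label{sec:main}

We now combine the two sign changes obtained above.

\begin{theorem}\label{thm:main}
Let $\mu_*>0$ be as in Proposition~\ref{prop:separate}, and $r_*=\sqrt{m/\mu_*}$. For all $(t,K)$ sufficiently close to $(0,0)$, there is a solution $\gamma_{t,K}$ of \eqref{eq:pmc} for the metric $g_K$, with the following properties:
\begin{itemize}
\item[(a)] it joins the wall $y=0$ to the wall $x=0$ through the open octant, and is regular at both ends;
\item[(b)] it converges in $C^1$ to $(c,r_*)$ as $(t,K)\to(0,0)$, and $|H|^2\to1+m\mu_*$;
\item[(c)] it is injective if $t\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\lambda=(b,r,t,K)$ near $(b_*,r_*,0,0)$, let $\gamma_\lambda$ be the regular solution that leaves the wall $y=0$ with
\begin{equation*}
x=b,\qquad z=r,\qquad H^x=-1,\qquad H^z=-\frac mr+nKr+t.
\end{equation*}
By Lemma~\ref{lemma:regular}, it depends analytically on $\lambda$ on every compact subinterval of $[0,L)$. By Lemma~\ref{lemma:horizontal}, it is horizontal if $t=0$, and it equals $(c_b,r)$ if $t=K=0$.

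Choose $\varepsilon>0$ small enough for Proposition~\ref{prop:sign}, and for Lemma~\ref{lemma:graph} applied to the final arc of $(c,r_*)$. Let $s_\varepsilon$ be the last parameter at which $c$ has $x=\varepsilon$. We may also assume $Dw^+_{\mu_*}(s_\varepsilon)\neq0$. The curve $\gamma_\lambda$ crosses $x=\varepsilon$ transversely at a parameter near $s_\varepsilon$, in a state $(\xi(\lambda),p(\lambda))$ that is analytic in $\lambda$. Define
\begin{equation*}
F(\lambda)=\big(F^y(\lambda),F^z(\lambda)\big)=p(\lambda)-\Phi\big(\xi(\lambda),K\big).
\end{equation*}
If $F(\lambda)=0$, then $\gamma_\lambda$ continues to the wall $x=0$ as a regular solution close to $(c,r_*)$.

\smallskip
\emph{Step 1: The equation at $t=0$.}
If $t=0$, then $p^z=0$ and \eqref{eq:horizontal} holds, so $F^z=0$ by Lemma~\ref{lemma:graph}. Thus
\begin{equation*}
F^z(\lambda)=t\,E(\lambda)
\end{equation*}
for an analytic function $E$. Moreover, the plane solutions that define $\varphi$ in \eqref{eq:shooting}, placed at height $r$, have the same values of $z$, $|H|$ and $H^z$ as $(c_b,r)$. Therefore
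\begin{equation}\label{eq:Fy}
F^y(b,r,0,0)=h(b).
\end{equation}

We next compute $E(b_*,r,0,0)=\partial_tF^z(b_*,r,0,0)$. Let $\mu=m/r^2$, and let $\zeta$ and $\eta$ be the derivatives of $z$ and $H^z$ along $\gamma_{(b_*,r,t,0)}$ with respect to $t$, at $t=0$. Since $z'=0$ along $(c,r)$, the variations of $V$ and $q$ do not appear in the linearization of \eqref{eq:height}, which reads
\begin{equation}\label{eq:linearized}
D\zeta'=-\mu\zeta+\eta,\qquad \eta'=-q\,\zeta'.
\end{equation}
Hence $\zeta'$ solves \eqref{eq:eigen}. As $\zeta(0)=\zeta'(0)=0$ and $\eta(0)=1$, we have $\zeta'=w^-_\mu$ and $\zeta=\zeta_\mu$.

Now consider the solutions that are regular at $x=0$ and have $\xi=\xi(b_*,r,t,0)$ at $x=\varepsilon$, parametrized so that they reach the wall at $s=L$. For $t=0$, this is the final arc of $(c,r)$. The corresponding derivatives $\widetilde\zeta$ and $\widetilde\eta$ also solve \eqref{eq:linearized}, so $\widetilde\zeta'=a\,w^+_\mu$ for some $a\in\R$. Since $z$, $H^z$ and $p^z$ are constant along the final arc of $(c,r)$, their variations at $x=\varepsilon$ are not affected by the variation of the crossing parameter. Thus $\widetilde\zeta=\zeta$ and $\widetilde\eta=\eta$ at $s_\varepsilon$, and \eqref{eq:linearized} gives $Dw^-_\mu=a\,Dw^+_\mu$ there. We conclude that
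\begin{equation}\label{eq:E}
E(b_*,r,0,0)=\frac{w^-_\mu-a\,w^+_\mu}{x'}\bigg|_{s_\varepsilon}=\frac{\W(\mu)}{\big(V\,x'\,Dw^+_\mu\big)(s_\varepsilon)}.
\end{equation}

\smallskip
\emph{Step 2: Existence.}
By \eqref{eq:E} and Proposition~\ref{prop:separate}(i), the numbers $E(b_*,r_*\pm\delta_2,0,0)$ have opposite signs for all small $\delta_2>0$. Given $\delta_2$, choose $\delta_1\in(0,\delta_2)$ so small that these signs persist for $|b-b_*|\leq\delta_1$, and that $h(b_*\pm\delta_1)$ have opposite signs. Consider the rectangle
\begin{equation*}
[b_*-\delta_1,b_*+\delta_1]\times[r_*-\delta_2,r_*+\delta_2].
\end{equation*}
For $t=K=0$, the function $F^y$ has opposite strict signs on one pair of opposite sides, by \eqref{eq:Fy}, and $E$ has opposite strict signs on the other pair. This remains true for small $(t,K)$. By the Poincar\'e--Miranda theorem~\cite{kulpa}, two continuous functions with these boundary signs have a common zero in the rectangle.

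Since $\delta_2$ is arbitrarily small, we can choose such a zero $(b,r)$ for each small $(t,K)$ in such a way that $(b,r)\to(b_*,r_*)$ as $(t,K)\to(0,0)$. Then $F(b,r,t,K)=0$, and $\gamma_{t,K}=\gamma_{(b,r,t,K)}$ satisfies (a) and (b).

\smallskip
\emph{Step 3: Injectivity.}
Suppose (c) fails along a sequence $(t_j,K_j)\to(0,0)$ with $t_j\neq0$. Write $\gamma_j=(x_j,y_j,z_j)$ and $(b_j,r_j)$ for the corresponding curves and parameters, and let $s_{1,j}<s_{2,j}$ satisfy $\gamma_j(s_{1,j})=\gamma_j(s_{2,j})$. Passing to a subsequence, $s_{i,j}\to s_i\in[0,L]$, with $c(s_1)=c(s_2)$. Since the curves $\gamma_j$ converge in $C^1$ to an immersion, $s_1\neq s_2$. By Lemma~\ref{lemma:double}, both lie in $(0,L)$.

On compact subintervals of $[0,L)$, the function $z-r$ along $\gamma_\lambda$ is analytic in $(s,\lambda)$, and it vanishes for $t=0$. So $(z-r)/t$ is analytic as well, and
\begin{equation*}
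\frac{z_j-r_j}{t_j}\longrightarrow\zeta_{\mu_*}
\end{equation*}
uniformly on such intervals. From $z_j(s_{1,j})=z_j(s_{2,j})$, we get $\zeta_{\mu_*}(s_1)=\zeta_{\mu_*}(s_2)$. This contradicts Proposition~\ref{prop:separate}(ii).
\end{proof}

\begin{proof}[Proof of the Theorem in the Introduction]
Let $\gamma=\gamma_{t,K}$, with $(t,K)$ small and $t\neq0$. By (a) and (c), the set $M=\G\cdot\gamma$ is a closed embedded analytic submanifold of $Q_K$ with PMC. The first two factors of $\G$ sweep out the product of an interval with $S^1\times S^1$, with a different circle factor collapsed at each end, which is $S^3$. Since $z>0$, it follows that $M$ is diffeomorphic to $S^3\times S^m$.

Every totally umbilical hypersurface of $Q_K$ is contained in the zero set of a function
\begin{equation*}
\alpha\,\rho(X)+\langle v,X\rangle+\beta,\qquad(\alpha,v)\neq0,
\end{equation*}
where $\rho=|X|^2$ if $K=0$, and $\rho=\sqrt{1-K|X|^2}$ otherwise. Suppose this function vanishes on $M$. Since $M=-M$ and $M$ spans $\R^{n+2}$, we have $v=0$. Then $x^2+y^2+z^2$ is constant along $\gamma$. For small $(t,K)$, this contradicts (b) and \eqref{eq:nonround}.

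Taking $K=0$ gives the examples in $\R^{n+2}$. Taking $K\neq0$ and rescaling the metric gives the examples in the hyperbolic space and the open hemisphere of curvature $\mp1$. Finally, the product of $|H|$ with the extrinsic diameter of $M$ is scale invariant. By (b), it is at least $b_*\sqrt{1+m\mu_*}$ for small $(t,K)$. As $\mu_*$ can be arbitrarily large, infinitely many of the examples are distinct, in each of the three geometries.
\end{proof}

\begin{remark}\label{rem:product}
The examples in $\R^{n+2}$ are not extrinsic products of submanifolds of positive dimension. Indeed, both factors would be closed embedded CMC hypersurfaces. By Alexandrov's theorem they would be round spheres, and their product would be spherical.
\end{remark}

\section{Other constructions}\label{sec:other}

\subsection{Higher codimension}
The sphere $S^m$ enters \eqref{eq:pmc} only through its dimension and its mean curvature vector. It can therefore be replaced by other fibers.

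\begin{corollary}
Let $\Lambda^m\subset S^N$, $m\geq1$, be a closed connected embedded minimal submanifold of the unit sphere that spans $\R^{N+1}$. Then $S^3\times\Lambda$ has PMC embeddings in $\R^{N+5}$ whose images lie in no round sphere or hyperplane.
\end{corollary}

\begin{proof}
Let $\gamma=(x,y,z)$ be the curve $\gamma_{t,0}$ for small $t\neq0$, and consider
\begin{equation*}
\big\{\big(x(s)\,\theta_1,\ y(s)\,\theta_2,\ z(s)\,\omega\big):\theta_1,\theta_2\in S^1,\ \omega\in\Lambda\big\}.
\end{equation*}
This is an embedded copy of $S^3\times\Lambda$. Since $\Lambda$ is minimal in $S^N$, its mean curvature vector is $(H^x\theta_1,H^y\theta_2,H^z\omega)$, with $H$ as in \eqref{eq:pmc}. All derivatives of this vector field are tangent to the submanifold, so it is parallel in the normal bundle.

Suppose that $\alpha|X|^2+\langle v,X\rangle+\beta$ vanishes on the submanifold. Linear functions have mean zero on $\Lambda$, by minimality. Averaging over $S^1\times S^1\times\Lambda$ thus gives $\alpha|\gamma|^2+\beta\equiv0$. As $|\gamma|$ is not constant, $\alpha=\beta=0$, and hence also $v=0$.
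\end{proof}

\begin{example}
Lawson~\cite{lawson} constructed closed embedded minimal surfaces $\Lambda_g\subset S^3$ of every genus $g\geq1$. These give nonspherical PMC embeddings of $S^3\times\Lambda_g$ in $\R^8$. So infinitely many topological types occur in dimension $5$ and codimension $3$.
\end{example}

\subsection{Dimension three}\label{subsec:three}
The case $n=3$ corresponds to $m=0$, with $z$ ranging over $\R$. There is then no radius to collapse, and in fact no solution that is regular at a wall can give a counterexample. To see this, let $K=0$ and $a=\langle\gamma,T\rangle$. By \eqref{eq:pmc}, we have $Da=n+\langle\gamma,H\rangle$, and hence $(Da)'+qa=0$. For $m=0$, this is the equation \eqref{eq:w} satisfied by $z'$. Its solutions that are analytic at the wall form a one-dimensional space, so $a$ and $z'$ are linearly dependent. Therefore the submanifold lies in a sphere or in a hyperplane, and in the latter case Alexandrov's theorem applies.

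Consequently, a three-dimensional counterexample in $\R^5$ with $\O(2)\times\O(2)$ symmetry and a profile curve of the kind considered here would have to be a torus, generated by a closed curve that avoids the walls. We do not know whether such a torus exists.

\end{document}
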